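# Nonabelian extensions of Lie algebroids without local freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo, Mencattini, Rubtsov and Tortella solved the nonabelian extension problem for locally free holomorphic Lie algebroids. We solve it for every Lie algebroid on every ringed space, with an arbitrary kernel. This includes singular foliations and tangent sheaves of singular spaces. Every element of our obstruction group occurs as an obstruction. We prove finiteness and Hartogs theorems, and we extend the theory to extensions over different bases. Examples show that the cohomology groups used in the locally free case cannot serve in general.

## 1. Introduction

Let $k$ be a commutative ring, $X$ a topological space, and $\mathcal O$ a sheaf of commutative $k$-algebras on $X$. A *Lie algebroid* is an $\mathcal O$-module $B$ with a $k$-Lie bracket and an $\mathcal O$-linear Lie morphism $B\to\Theta=\mathcal Der_k(\mathcal O)$, the anchor, satisfying the Leibniz rule. We impose no finiteness condition.

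Let $L$ be a sheaf of $\mathcal O$-Lie algebras with centre $Z$. Let $\mathcal Der(L)$ be the Lie algebroid of pairs $(t,v)$, where $v\in\Theta$ and $t$ is a derivation of the bracket of $L$ with $t(fl)=f\,t(l)+v(f)l$. A *coupling* is a morphism of Lie algebroids
$$\alpha:B\to \mathcal Der(L)/\operatorname{ad}L .$$
It makes $Z$ a $B$-module. Every extension $0\to L\to E\to B\to0$ induces a coupling. The problem is to decide whether a given coupling comes from an extension, and to classify those extensions.

For a $B$-module $M$, let $\Omega^{\ge1}(B,M)$ be the Chevalley–Eilenberg complex with $\mathcal Hom_{\mathcal O}(\Lambda^pB,M)$ in degree $p\geq1$ and zero in degree $0$.

### Previous results

The main theorem of [BMRT] assumes that $X$ is a complex manifold, $B$ is locally free of finite rank, and $L$ is coherent. It gives a complete obstruction in $\mathbb H^3(X,\Omega^{\ge1}(B,Z))$. When this vanishes, the extensions form a torsor under $\mathbb H^2(X,\Omega^{\ge1}(B,Z))$. Aldrovandi, Bruzzo and Rubtsov [ABR] treat noetherian separated schemes over a field by derived functors, again for locally free $B$. The smooth case is in [Ma]. Brahic [Br] describes smooth extensions over different bases by nonlinear equations for a connection and its curvature.

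When $X$ is a point and $k$ is a field, Casas, Ladra and Pirashvili [CLP] classify abelian and crossed extensions of arbitrary Lie–Rinehart algebras by cotriple cohomology. Van Osdol [vO] has an obstruction theory for sheaves of commutative algebras. There are also categorical obstruction theories, such as [CMM], whose cohomology groups are themselves defined by classes of extensions.

### New results

In §2 we define groups $T^n(B,M)$ for every Lie algebroid $B$ and every $B$-module $M$.

**Theorem A.** *Let $B$ be any Lie algebroid on any $(X,\mathcal O)$.*

1. *Every coupling $(L,\alpha)$ has a canonical class $\operatorname{ob}(\alpha)\in T^3(B,Z)$. It vanishes if and only if some extension induces $\alpha$.*
2. *If it vanishes, the equivalence classes of such extensions form a torsor under $T^2(B,Z)$. Each extension has automorphism group $T^1(B,Z)=\operatorname{Der}(B,Z)$.*
3. *For every $B$-module $M$, every element of $T^3(B,M)$ is the obstruction of a coupling whose centre is the $B$-module $M$.*
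4. *If $B$ is locally free of finite rank, then $T^n(B,M)=\mathbb H^n(X,\Omega^{\ge1}(B,M))$. In the setting of [BMRT], $\operatorname{ob}(\alpha)$ is their class, up to sign.*

Thus all hypotheses of the earlier theorem are removed, and by (3) the obstruction group cannot be made smaller. Part (3) extends the realization theorems for groups [EM] and Lie algebras [Ho].

The next theorem computes the groups. Write $\mathbf L\Lambda^pB$ for the derived exterior power of the $\mathcal O$-module $B$ [Il, I.4.2.2].

**Theorem B.**

1. *There is a spectral sequence*
$$E_1^{p,q}=\operatorname{Ext}^q_{\mathcal O}(\mathbf L\Lambda^pB,M)\ \Longrightarrow\ T^{p+q}(B,M),\qquad p\ge1,\ q\ge0 .$$
2. *There is an exact sequence*
$$0\to\mathbb H^2(X,\Omega^{\ge1}(B,M))\to T^2(B,M)\to\Gamma(X,\mathcal N)\to\mathbb H^3(X,\Omega^{\ge1}(B,M))\to T^3(B,M),$$
*where $\mathcal N$ is the kernel of a natural map $\mathcal Ext^1_{\mathcal O}(B,M)\to\mathcal Ext^1_{\mathcal O}(\mathbf L\Lambda^2B,M)$.*
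3. *If $X$ is a compact complex space, $k=\mathbb C$, and $B,M$ are coherent, then every $T^n(B,M)$ is finite-dimensional.*
4. *Let $\Sigma\subset X$ be closed, and suppose the local cohomology sheaves $\mathcal H^i_\Sigma(M)$ vanish for $i<c$. Then restriction to $X\setminus\Sigma$ is bijective on $T^n$ for $n<c$ and injective for $n=c$.*

**Corollary C.** *Let $B$ be a reflexive coherent Lie algebroid on a complex manifold, for example a saturated singular foliation or the sheaf of logarithmic vector fields of any reduced divisor. Let $X^\circ$ be the open set where $B$ is locally free. Let $(L,\alpha)$ be a coupling whose centre is a vector bundle.*

*Then restriction is an equivalence between extensions inducing $\alpha$ on $X$ and on $X^\circ$. In particular, the problem on $X$ is governed by $\mathbb H^3$ and $\mathbb H^2$ of $\Omega^{\ge1}(B,Z)$ on $X^\circ$.*

In §6 we show that both parts of the theorem of [BMRT] become false for rank one singular foliations, even when $L$ is a vector bundle. In §7 (Theorem D) we deduce the obstruction theory for extensions over different bases, where the kernel may have a nonzero anchor.

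The definition of $T^n$ combines the bicomplex of [CLP] with Illusie's use of standard resolutions of sheaves [Il]. The cocycle in §3 follows Duskin's simplicial method [Du]. The difficulty absent over a point is that free sheaves of Lie algebroids are not projective, so sections and lifts need not exist. We handle this by enlarging the centre to an injective module.

## 2. The groups $T^n$

Formulas involving elements refer to local sections and can be checked on stalks. Let $U$ be the sheaf of enveloping algebras of $B$. Then $B$-modules are the same as left $U$-modules, so there are enough injectives.

For a morphism of Lie algebroids $A\to B$, let $\operatorname{Der}(A,M)$ be the group of $\mathcal O$-linear maps $u:A\to M$ with $u[x,y]=x\,u(y)-y\,u(x)$. Put
$$K_p(A)=U\otimes_{\mathcal O}\Lambda^pA\qquad(p\ge1),$$
with Rinehart's differential [Ri, §4]. This differential is characterized by the identity of complexes $\mathcal Hom_U(K(A),M)=\Omega^{\ge1}(A,M)$. In particular,
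$$\operatorname{Hom}_U(H_1K(A),M)=\operatorname{Der}(A,M).$$

For a sheaf of sets $S$ with a map to $\Theta$, the *free Lie algebroid* on $S$ is the action algebroid $F(S)=\mathcal O\otimes_k\operatorname{Lie}_k(S)$, as in [CLP, ABR]. Morphisms $F(S)\to A$ correspond to maps $S\to A$ over $\Theta$. The stalks of $F(S)$ are free modules.

**Lemma 2.1.** *Let $A=F(S)\to B$ be a morphism, and let $J$ be an injective $B$-module.*

1. *$H_pK(A)=0$ for $p\ge2$.*
2. *If $A'\to A''$ is a surjection of Lie algebroids with kernel $J$, every morphism $A\to A''$ lifts to $A'$.*

*Proof.* (1) The stalk of $K_p(A)$ at $x$ is $U_x\otimes_k\Lambda^p_k\operatorname{Lie}_k(S_x)$. In degrees $\ge2$ the complex therefore computes the homology of a free Lie algebra with coefficients in $U_x$. This homology vanishes.

(2) Regard $S$ as an étale space $\pi:S\to X$. The local lifts of $S\to A''$ form a torsor under $\pi^{-1}J$ on $S$. Since $\pi^{-1}$ has an exact left adjoint, $\pi^{-1}J$ is an injective $\pi^{-1}U$-module. It is thus flabby, and the torsor has a section. ∎

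A *resolution* of $B$ is an augmented simplicial Lie algebroid $W\to B$ with homotopy sheaves $\pi_0W=B$ and $\pi_iW=0$ for $i>0$. It is *free* if every $W_n$ is free. We use the Moore complex $N_nW=\bigcap_{i>0}\ker d_i$, with differential $d_0$.

Let $G$ be the comonad sending a Lie algebroid to the free one on its underlying sheaf of sets. It gives the standard free resolution $G_\bullet B$, with $G_nB=G^{n+1}B$. For a resolution $W$, let $K(W)$ be the total complex of the $K_p(W_n)$, placed in homological degree $p+n$. Define
$$\mathbb K=K(G_\bullet B),\qquad T^n(B,M)=\operatorname{Ext}^n_U(\mathbb K,M).$$

Fix an injective resolution $M\to(J^\bullet,d)$. For a resolution $W$, put
$$C^m(W)=\bigoplus_{n+q=m}\operatorname{Der}(W_n,J^q),\qquad \mathbf d=\delta+(-1)^nd,\qquad\delta=\sum_i(-1)^id_i^* .$$

**Lemma 2.2.** *There are maps $H^mC(W)\to T^{m+1}(B,M)$, natural in $M$ and compatible with pullback along morphisms of resolutions. They are isomorphisms if $W$ is free. If the stalks of all $W_n$ are free modules, then $K(W)$ is quasi-isomorphic to $\mathbb K$.*

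*Proof.* Consider a morphism between two resolutions with free stalks. By the Dold–Kan theorem it is, on each stalk, a homotopy equivalence of simplicial modules. It remains one after applying $U_x\otimes\Lambda^p(-)$. Hence it induces a quasi-isomorphism on $K$.

For any resolution $W$, the diagonal $\widehat W_n=G^{n+1}W_n$ is a free resolution, because $G_\bullet W_n\to W_n$ is a weak equivalence for each $n$. It has natural morphisms to $W$ and to $G_\bullet B$. We obtain
$$\mathbb K\xleftarrow{\ \sim\ }K(\widehat W)\longrightarrow K(W),$$
and the second arrow is a quasi-isomorphism if $W$ has free stalks.

Finally, $C(W)[-1]$ is a subcomplex of $\operatorname{Hom}_U(K(W),J^\bullet)$, with the usual shift signs. If $W$ is free, this inclusion is a quasi-isomorphism, by Lemma 2.1(1) and the exactness of $\operatorname{Hom}_U(-,J^q)$. ∎

Taking $m=0$ gives $T^1(B,M)=\operatorname{Der}(B,M)$. All these constructions commute with restriction to open sets.

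## 3. Obstruction and classification

A *crossed extension* of $B$ by $M$ is an exact sequence of $\mathcal O$-modules
$$\xi:\qquad0\to M\to L\xrightarrow{\partial}D\to B\to0$$
with the following structure. The map $D\to B$ is a morphism of Lie algebroids. The sheaf $L$ is an $\mathcal O$-Lie algebra and a $D$-module, $D$ acts by derivations, and
$$\partial(x\cdot l)=[x,\partial l],\qquad \partial l\cdot l'=[l,l'] .$$
Then $M$ is central in $L$, and $D$ acts on $M$ through $B$. We require this to be the given action.

A *lifting* of $\xi$ is an extension $0\to L\to E\to B\to0$ with a morphism $r:E\to D$ over $B$ such that $r|_L=\partial$ and $[e,l]=r(e)\cdot l$. The map $r$ is surjective with kernel $M$. Morphisms of liftings are the identity on $L$ and commute with $r$.

A coupling $\alpha$ gives a crossed extension $\xi_\alpha$ of $B$ by $Z$, with
$$D=\mathcal Der(L)\times_{\mathcal Der(L)/\operatorname{ad}L}B,\qquad\partial=(\operatorname{ad},0).$$
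Here $r$ is determined by $E$. So the liftings of $\xi_\alpha$ are exactly the extensions inducing $\alpha$.

### The obstruction class

Let $v:A\to D$ be a morphism. A *$v$-derivation* is an $\mathcal O$-linear map $b:A\to L$ such that $(b,v):A\to L\rtimes D$ is a morphism. Explicitly,
$$b[y,y']=[by,by']+vy\cdot by'-vy'\cdot by .$$
Expanding this formula gives two facts about a $v$-derivation $b$.

* **(D1)** The map $v+\partial b$ is a morphism. If $b'$ is a $(v+\partial b)$-derivation, then $b+b'$ is a $v$-derivation.
* **(D2)** If an $\mathcal O$-linear map $u$ takes values in a central $D$-submodule of $L$, then $b+u$ is a $v$-derivation if and only if $u$ is an ordinary derivation.

Let $W_n$ be the sheaf of families $x_i\in D$ and $l_{ij}\in L$, for $0\le i\le j\le n$, such that
$$l_{ii}=0,\qquad\partial l_{ij}=x_j-x_i .$$
By (D1), there is a unique Lie algebroid structure on $W_n$ making every $(l_{ij},x_i):W_n\to L\rtimes D$ a morphism. Reindexing makes $W=W(\xi)$ simplicial. Its Moore complex is $M\to L\to D$, so $W$ is a resolution of $B$.

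By (D1) and (D2), the map
$$f_\xi=l_{12}-l_{02}+l_{01}:W_2\to M$$
is a derivation. It satisfies $\delta f_\xi=0$. Using Lemma 2.2, define
$$\operatorname{ob}(\xi)=[f_\xi]\in T^3(B,M),\qquad\operatorname{ob}(\alpha)=\operatorname{ob}(\xi_\alpha).$$

A morphism $\xi\to\xi'$ of crossed extensions of $B$, inducing $\mu:M\to M'$, gives a morphism $W(\xi)\to W(\xi')$. This pulls $f_{\xi'}$ back to $\mu f_\xi$. Hence
$$\operatorname{ob}(\xi')=\mu_*\operatorname{ob}(\xi).\tag{3.1}$$

**Theorem 3.1.** *A crossed extension $\xi$ has a lifting if and only if $\operatorname{ob}(\xi)=0$. In that case the isomorphism classes of liftings form a torsor under $T^2(B,M)$, and each lifting has automorphism group $T^1(B,M)$.*

Applied to $\xi_\alpha$, this is Theorem A(1) and A(2).

*Proof.* Let $P=\widehat W$ and $R=\ker(P_0\to B)$. The morphism $P\to W$ gives a morphism $a:P_0\to D$ and an $(a\circ d_1)$-derivation $b:P_1\to L$ with
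$$\partial b=a\circ(d_0-d_1).$$
The pullback of $f_\xi$ is $f=\delta b$.

Let $\mathrm{Tr}$ be the set of cochains $(g,h)\in C^1(P)$ with $\mathbf d(g,h)=(f,0,0)$. Thus $g\in\operatorname{Der}(P_1,J^0)$, $h\in\operatorname{Der}(P_0,J^1)$, and
$$\delta g=f,\qquad\delta h=dg,\qquad dh=0 .$$
An element $u\in C^0(P)$ acts on $\mathrm{Tr}$ by adding $\mathbf du$. We show that the groupoid of liftings is equivalent to this action groupoid. The theorem then follows from Lemma 2.2.

Put $Q=dJ^0\subset J^1$ and
$$L^+=(J^0\oplus L)/\{(m,-m):m\in M\}.$$
Make $J^0$ central, let $D$ act diagonally, and extend $\partial$ by zero on $J^0$. This gives a crossed extension
$$\xi^+:\qquad 0\to J^0\to L^+\to D\to B\to0 .$$
The map $\kappa:L^+\to Q$, $\kappa(j,l)=dj$, is equivariant and surjective, with kernel $L$.

**Step 1.** *The formula*
$$b-g=\beta\circ(d_0-d_1)\tag{3.2}$$
*identifies $\mathrm{Tr}$ with the set of pairs $(\beta,h)$, where $\beta:R\to L^+$ is $\mathcal O$-linear, $h\in\operatorname{Der}(P_0,Q)$, and*
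$$\partial\beta=a|_R,\qquad\beta[x,z]=a(x)\cdot\beta z\quad(x\in P_0,\ z\in R),\qquad h|_R=-\kappa\beta .\tag{3.3}$$

Given $(g,h)$, put $b'=b-g$. By (D2) this is an $(a\circ d_1)$-derivation, and $\delta b'=0$. The sequence $P_2\to P_1\to R\to0$ of alternating sums of faces is exact. So there is a unique $\beta$ satisfying (3.2), and $\partial\beta=a|_R$.

For $z\in R$, choose locally $y\in P_1$ with $d_1y=0$ and $d_0y=z$. Since $b'(s_0x)=\beta(0)=0$,
$$\beta[x,z]=b'[s_0x,y]=a(x)\cdot b'y=a(x)\cdot\beta z .$$
Applying $\kappa$ to (3.2) shows that $\delta h=dg$ is equivalent to $h|_R=-\kappa\beta$. The equation $dh=0$ says that $h$ takes values in $Q$.

Conversely, suppose (3.3) holds. For $x,x'\in P_0$ and $z,z'\in R$,
$$\beta\big([x+z,x'+z']-[x,x']\big)=[\beta z,\beta z']+a(x)\cdot\beta z'-a(x')\cdot\beta z .$$
So $\beta\circ(d_0-d_1)$ is an $(a\circ d_1)$-derivation. The map $g$ defined by (3.2) takes values in $\ker\partial=J^0$, is a derivation by (D2), and satisfies $\delta g=f$.

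**Step 2.** *Framings.* For a lifting $E$ of $\xi$, put
$$E^+=(J^0\rtimes E)/\{(m,-m)\}.$$
This is a lifting of $\xi^+$. The formula $\kappa(j,e)=dj$ extends $\kappa$ to a derivation $E^+\to Q$ with kernel $E$.

A *framing* of $E$ is a morphism $\sigma:P_0\to E^+$ with $r\sigma=a$. The map $r:E^+\to D$ is surjective with kernel $J^0$. So framings exist by Lemma 2.1(2), and they form a torsor under $\operatorname{Der}(P_0,J^0)=C^0(P)$. A framing gives a solution of (3.3), namely
$$\beta=\sigma|_R,\qquad h=-\kappa\sigma .$$

**Step 3.** *Each solution of (3.3) comes from a framed lifting, which is unique up to unique isomorphism.*

Let $P_0$ act on $L^+$ through $a$. In $L^+\rtimes P_0$ consider the submodule $\mathfrak a=\{(-\beta z,z):z\in R\}$. It is an ideal, because
$$[(l,x),(-\beta z,z)]=\big(-[l,\beta z]-a(x)\cdot\beta z-a(z)\cdot l,\ [x,z]\big)=\big(-\beta[x,z],\ [x,z]\big).$$
The quotient $A=(L^+\rtimes P_0)/\mathfrak a$ is an extension of $B$ by $L^+$. The maps
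$$r(l,x)=\partial l+a(x),\qquad\tilde\kappa(l,x)=\kappa l-h(x)$$
vanish on $\mathfrak a$. The first makes $A$ a lifting of $\xi^+$. The second is a derivation $A\to Q$ extending $\kappa$.

Since $\kappa:L^+\to Q$ is surjective with kernel $L$, the subalgebroid $E=\ker\tilde\kappa$ is a lifting of $\xi$. The natural map $E^+\to A$ is an isomorphism, both sides being extensions of $B$ by $L^+$. The framing $\sigma(x)=(0,x)$ gives back $(\beta,h)$.

For uniqueness, let $(E',\sigma')$ be any framed lifting that gives $(\beta,h)$. The map $(l,x)\mapsto l+\sigma'(x)$ induces an isomorphism $A\to E'^+$. It respects $r$, $\kappa$ and the framings, so it restricts to an isomorphism $E\to E'$. It is the only such isomorphism, because $L^+$ and $\sigma(P_0)$ span $A$.

**Step 4.** Replacing $\sigma$ by $\sigma-u$ replaces $(\beta,h)$ by $(\beta-u|_R,\,h+du)$. By (3.2), it replaces $(g,h)$ by $(g,h)+\mathbf du$.

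Now take two framed liftings, with cochains $t,t'\in\mathrm{Tr}$. By Steps 2 and 3, the isomorphisms between the underlying liftings correspond bijectively to the $u\in C^0(P)$ with $t'=t+\mathbf du$. Composition corresponds to addition. This is the required equivalence of groupoids.

A map of injective resolutions carries framings to framings. Hence the torsor structure does not depend on $J^\bullet$. ∎

## 4. Every class is an obstruction

Theorem A(3) follows from the next two propositions and (3.1).

**Proposition 4.1.** *Every class in $T^3(B,M)$ is $\operatorname{ob}(\xi)$ for some crossed extension $\xi$.*

*Proof.* Let $P=G_\bullet B$, $N_n=N_nP$ and $R=\ker(P_0\to B)$. Represent the class by
$$(f,g,h)\in\operatorname{Der}(P_2,J^0)\oplus\operatorname{Der}(P_1,J^1)\oplus\operatorname{Der}(P_0,J^2).$$
By cosimplicial normalization, we may assume that $f$ and $g$ vanish on degenerate simplices. The cocycle equations are
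$$\delta f=0,\qquad df+\delta g=0,\qquad\delta h=dg,\qquad dh=0 .$$

*Construction.* Define
$$D=\{(j,x)\in J^1\rtimes P_0:\ dj=h(x)\},$$
$$L=(J^0\times N_1)/I,\qquad I=\{(-f(z),d_0z):z\in N_2\}.$$
Write $\langle u,y\rangle$ for the class of $(u,y)$ in $L$, and put
$$\partial\langle u,y\rangle=(g(y)-du,\ d_0y).$$
The third cocycle equation shows that this lies in $D$. The second shows that it is well defined.

Give $J^0\times N_1$ the product bracket, with $J^0$ abelian. Let $D$ act on it through $P_0$, by the derivations
$$x\cdot(u,y)=(xu,[s_0x,y]).$$
The submodule $I$ is stable, as one sees by replacing $z$ with $[s_0s_0x,z]$. The map $\partial$ is equivariant, because $g$ is a derivation and $N_1$ maps to zero in $B$.

For $y,y'\in N_1$, the element $z=[s_1y-s_0y,\ s_0y']$ lies in $N_2$ and satisfies
$$d_0z=[s_0d_0y,y']-[y,y'],\qquad f(z)=0 .$$
The last equality holds because both entries of the bracket map to zero in $B$. Thus bracketing with $(u,y)$ agrees modulo $I$ with the action of $d_0y$. It follows that $I$ is an ideal, and that $\partial l\cdot l'=[l,l']$ in $L$.

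*Exactness.* If $z\in N_2$ and $d_0z=0$, then locally $z=d_0w$ with $w\in N_3$, so $f(z)=\delta f(w)=0$. Hence $J^0$ embeds in $L$, with quotient $N_1/d_0N_2=R$.

Since $dh=0$, the map $D\to P_0$ is surjective, with kernel $dJ^0$. So $\ker(D\to B)$ is an extension of $R$ by $dJ^0$. The map $\partial$ induces $-d$ on $J^0$ and the identity on $R$. Therefore its image is $\ker(D\to B)$ and its kernel is $M$. We have constructed a crossed extension $\xi$.

*Its class.* Let $W=W(\xi)$. Let $V$ be the resolution whose $n$-th term is the $(n+1)$-fold fibre product of $P_0$ over $B$. Taking vertices gives morphisms $P\to V$ and $W\to V$. The latter is surjective on Moore complexes, hence termwise surjective. The exact sequence
$$0\to P'\to P\oplus W\to V\to0$$
shows that $P'=P\times_VW$ is a resolution. We compare the two cocycles on $P'$.

The first coordinate of $P'_0=D$ is a derivation $j:P'_0\to J^1$ with $dj=h$.

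Let $\nu:P\to NP$ be the chain map projecting along the degenerate simplices. On $P_1$ it is $\nu y=y-s_0d_1y$. An element of $P'_1$ consists of $y\in P_1$ and $(x_0,x_1,l_{01})\in W_1$. The elements $l_{01}$ and $\langle0,\nu y\rangle$ have the same image in $R$. So
$$l_{01}=\langle u,\nu y\rangle\tag{4.1}$$
for a unique map $u:P'_1\to J^0$. Both $l_{01}$ and $\langle0,\nu y\rangle$ are $x_0$-derivations, the latter because $P_1=N_1\rtimes s_0P_0$. By (D2), $u$ is a derivation.

Applying $\partial$ to (4.1) gives $\delta j=g-du$. Applying $\delta$ to (4.1), at a simplex with component $z\in P_2$, gives
$$f_\xi=\langle\delta u,\ d_0\nu z\rangle=\delta u+f(\nu z)=\delta u+f(z).$$
Thus $(f,g,h)+\mathbf d(u,-j)=(f_\xi,0,0)$ in $C^2(P')$. By Lemma 2.2, $\operatorname{ob}(\xi)$ is the given class. ∎

The centre of $L$ may still be larger than $M$. The next step corrects this.

**Proposition 4.2.** *For every crossed extension $\xi$ of $B$ by $M$, there are a coupling $\alpha$ with centre $M$ and morphisms $\xi\leftarrow\xi'\to\xi_\alpha$ inducing the identity on $M$ and $B$.*

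*Proof.* Let $S$ be the disjoint union of the sheaf of sets $D$ and two global sections $e_1,e_2$ with zero anchor. Put $D'=F(S)$. Let $D'\to D$ be the surjection that is the identity on the generators $D$ and sends each $e_i$ to $0$.

Put $L'=L\times_DD'$, with the diagonal action of $D'$. Then $L'\to D'$ defines a crossed extension $\xi'$ of $B$ by $M$, and it maps to $\xi$.

We claim that the centre of $L'$ is $M$. A central element $(l,w)$ commutes with $(0,e_i)\in L'$, so $[e_i,w]=0$ for $i=1,2$. At a point $x$, view $w$ in the free $\mathcal O_x$-Lie algebra on $S_x$, which is contained in the free associative algebra. Since $e_i$ has zero anchor, $[e_i,w]$ is the ordinary commutator there.

Comparing coefficients of words shows that an element commuting with a letter is a polynomial in that letter. So $w$ is both a polynomial in $e_1$ and a polynomial in $e_2$. It has no constant term, so $w=0$, and then $l\in M$. This proves the claim.

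The action $D'\to\mathcal Der(L')$ now induces a coupling $\alpha$ with centre $M$ and a morphism $\xi'\to\xi_\alpha$. ∎

**Remark.** The kernels constructed here are in general not coherent, and this cannot be avoided. Let $X$ be a point and $B=\mathfrak{sl}_2(\mathbb C)$. For finite-dimensional $L$, Levi's theorem splits $D\to B$, so the obstruction vanishes. But $H^3(\mathfrak{sl}_2,\mathbb C)\ne0$. We do not characterize the classes that come from coherent kernels.

## 5. Computing the groups

### Proof of Theorem B

Let $P=G_\bullet B$ and $\mathcal T=\mathcal Hom_U(\mathbb K,J^\bullet)$. This is a bounded below complex of flabby sheaves, so $T^n(B,M)=\mathbb H^n(X,\mathcal T)$.

**(1)** Filter $\mathcal T$ by the exterior degree $p$. The filtration is finite in each total degree. The complex $\Lambda^pP$ consists of flat modules and represents $\mathbf L\Lambda^pB$. By the derived tensor–Hom adjunction,
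$$\operatorname{gr}^p\mathcal T=\mathcal Hom_U(U\otimes_{\mathcal O}\Lambda^pP,J^\bullet)[-p]\simeq R\mathcal Hom_{\mathcal O}(\mathbf L\Lambda^pB,M)[-p].$$
Taking global sections gives the spectral sequence.

**(2)** The augmentation $\mathbb K\to K(B)$ gives a filtered map
$$\Omega^{\ge1}(B,M)\to\mathcal T.\tag{5.1}$$
Since $H_0(\mathbf L\Lambda^pB)=\Lambda^pB$, it identifies $\mathcal Hom_{\mathcal O}(\Lambda^pB,M)$ with $\mathcal H^p(\operatorname{gr}^p\mathcal T)$. The cone $\mathcal C$ of (5.1) therefore has a spectral sequence of sheaves with
$$\mathcal E_1^{p,q}=\mathcal Ext^q_{\mathcal O}(\mathbf L\Lambda^pB,M)\qquad(p,q\ge1)$$
and all other terms zero.

So $\mathcal H^i(\mathcal C)=0$ for $i\le1$, and $\mathcal H^2(\mathcal C)$ is $\mathcal N=\ker(\mathcal E_1^{1,1}\to\mathcal E_1^{2,1})$. Hence $\mathbb H^1(X,\mathcal C)=0$ and $\mathbb H^2(X,\mathcal C)=\Gamma(X,\mathcal N)$. The long exact sequence of the cone gives (2).

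**(3)** Fix $m$. Locally, the $\mathcal O$-module $B$ has a flat resolution whose terms in degrees $\le m$ are free of finite rank. The same holds for the corresponding simplicial module and for its $p$-th exterior power. Hence $\mathcal Ext^q_{\mathcal O}(\mathbf L\Lambda^pB,M)$ is coherent for $q<m$, and so for all $q$.

The local-to-global spectral sequence and the Cartan–Serre finiteness theorem show that each $E_1^{p,q}$ in (1) is finite-dimensional. Only finitely many contribute to each $T^n$.

**(4)** Let $j:X\setminus\Sigma\to X$ be the inclusion. There is an exact sequence
$$0\to\underline\Gamma_\Sigma J^\bullet\to J^\bullet\to j_*j^{-1}J^\bullet\to0$$
of complexes of injective $U$-modules. The first complex has cohomology sheaves $\mathcal H^i_\Sigma(M)$, which vanish for $i<c$. The complex $\mathbb K$ lies in cohomological degrees $\le-1$. Therefore
$$\operatorname{Ext}^n_U(\mathbb K,\underline\Gamma_\Sigma J^\bullet)=0\qquad(n\le c).$$
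Apply $\operatorname{Hom}_U(\mathbb K,-)$ and take the long exact sequence. ∎

### Proof of Corollary C

A reflexive coherent sheaf on a manifold is locally free outside an analytic set $\Sigma$ of codimension at least $3$ [OSS, II.1.1]. For a vector bundle $Z$, we then have $\mathcal H^i_\Sigma(Z)=0$ for $i<3$ [Sc].

By Theorem B(4), restriction is bijective on $T^1$ and $T^2$ and injective on $T^3$. The constructions in Theorem 3.1 commute with restriction, so restriction is an equivalence on extensions. The last assertion follows from Theorem A(4), which we prove next. ∎

### Proof of Theorem A(4)

Let $B$ be locally free of finite rank. Then $\mathbf L\Lambda^pB=\Lambda^pB$ is locally free of finite rank, and its higher $\mathcal Ext$ sheaves vanish. So (5.1) is a quasi-isomorphism, which identifies the groups.

To compare the two obstruction classes, we show that both are represented by the same derivation $w:B\to J^2$.

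Rinehart's complex is exact in positive degrees for a projective Lie–Rinehart algebra [Ri, §4]. Applying this on stalks shows that $\mathbb K\simeq K(B)$ has homology only in degree $1$. Hence $T^n(B,J)=0$ for $n\ge2$ and $J$ injective.

Use the notation of the proof of Theorem 3.1, with $\xi=\xi_\alpha$. Since $T^3(B,J^0)=0$, the crossed extension $\xi^+$ has a lifting $A$. The quotient $A/L$ is an abelian extension of $B$ by $Q$. Its pushout along $Q\subset J^1$ splits, by Theorem A(2) and $T^2(B,J^1)=0$.

So $\kappa:L^+\to Q$ extends to a derivation $\kappa:A\to J^1$. The composite $d\kappa$ vanishes on $L^+$. It therefore defines $w\in\operatorname{Der}(B,J^2)$ with $dw=0$.

*Our class.* Lift $a$ to $\sigma:P_0\to A$ by Lemma 2.1(2). Put $g=b-\sigma\circ(d_0-d_1)$ and $h=-\kappa\sigma$. As in Step 1, these are derivations, and
$$\mathbf d(g,h)=(f,0,-w).$$
Thus $\operatorname{ob}(\alpha)=[w]$.

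*The class of [BMRT].* On an open cover $\{X_i\}$ they choose $\mathcal O$-linear sections $\alpha_i:B\to D$, and $L$-valued forms $\rho_i,\phi_{ij}$ such that $\partial\rho_i$ is the curvature of $\alpha_i$ and $\partial\phi_{ij}=\alpha_j-\alpha_i$. Their cocycle is
$$c(\rho,\phi)=\big(d_{\alpha_i}\rho_i,\ \ \rho_j-\rho_i-d_{\alpha_i}\phi_{ij}-\tfrac12[\phi_{ij},\phi_{ij}],\ \ \check\delta\phi\big).$$
It lies in the total Čech complex of $\Omega^{\ge1}(B,Z)$, whose differential we call $\mathbf d'$.

The sheaf $\mathcal Hom_{\mathcal O}(B,J^0)=\mathcal Hom_U(U\otimes_{\mathcal O} B,J^0)$ is flabby. So each $\alpha_i$ lifts to an $\mathcal O$-linear map $\sigma_i:B\to A$ over $X_i$. Let $\tilde\rho_i$ be the curvature of $\sigma_i$, and let $\tilde\phi_{ij}=\sigma_j-\sigma_i$. These data come from sections of an extension, so $c(\tilde\rho,\tilde\phi)=0$.

The difference $\gamma=(\rho-\tilde\rho,\ \phi-\tilde\phi)$ takes values in the central submodule $J^0$. With $\eta=(\kappa\sigma_i)_i$, we obtain
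$$\mathbf d'\gamma=c(\rho,\phi),\qquad d\gamma=-(\kappa\tilde\rho,\kappa\tilde\phi)=-\mathbf d'\eta,\qquad d\eta=w .$$
Hence $c(\rho,\phi)-w$ is the coboundary of $\gamma+\eta$ in the total Čech complex of $\Omega^{\ge1}(B,J^\bullet)$. So the two classes agree, up to the sign conventions for total complexes. ∎

## 6. The earlier groups do not suffice

### 6.1. Singular foliations of rank one

Let $X=\mathbb C^{n+1}$, with $n\ge2$ and coordinates $x_1,\dots,x_n,z$. Put
$$\mathcal I=(x_1,\dots,x_n),\qquad B=\mathcal I\,\partial_z\subset\Theta .$$
This is a coherent involutive subsheaf. We have $B^*\cong\mathcal O$, and $\Lambda^pB$ is torsion for $p\ge2$. So $\Omega^{\ge1}(B,\mathcal O)\cong\mathcal O[-1]$. The same is true if forms are defined using $\Lambda^pB^*$, as in [BMRT]. Since $X$ is Stein,
$$\mathbb H^2(X,\Omega^{\ge1}(B,\mathcal O))=\mathbb H^3(X,\Omega^{\ge1}(B,\mathcal O))=0 .$$
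The statement of [BMRT] would thus predict exactly one extension for each coupling with centre $\mathcal O$.

**Proposition 6.1.** *For $n=2$, there is a coupling with $L=\mathcal O$ that has two inequivalent extensions. For $n=3$, there is a coupling with $L$ free of rank $6$ and centre $\mathcal O$ that has no extension on any neighbourhood of the origin.*

*Proof.* Let $\iota$ be the Koszul differential on $\Lambda^\bullet\mathcal O^n$, so that $\iota(s)=\sum x_is_i$ for $s\in\mathcal O^n$. It commutes with $\partial_z$. Let $A=\mathcal O^n$ be the action algebroid of the commuting vector fields $x_i\partial_z$. Its bracket is
$$[s,t]=\iota(s)\,\partial_zt-\iota(t)\,\partial_zs .$$
Its anchor maps $A$ onto $B$, with kernel $\iota(\Lambda^2\mathcal O^n)$.

For $n=2$, this kernel is $\mathcal O$ with its standard action. The extension $A$ does not split as an $\mathcal O$-module, because $\mathcal I$ is not locally free. So it is not equivalent to $\mathcal O\rtimes B$.

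For $n=3$, put $V=\mathcal O^3$ and $C=\Lambda^2\mathcal O^3$. These are $A$-modules under
$$s\cdot v=\iota(s)\,\partial_zv+(s_1v_1,s_2v_2,s_3v_3),\qquad s\cdot c=\iota(s)\,\partial_zc .$$
Let $L=V\oplus C$, with $V$ and $C$ abelian and $[c,v]=\iota(c)\cdot v$. This is an $\mathcal O$-Lie algebra, because $C$ acts on $V$ by diagonal matrices.

Since $\iota(s\cdot c)=[s,\iota c]$, the algebroid $A$ acts on $L$ by derivations. Moreover $\iota(c)$ acts as $\operatorname{ad}c$. We obtain a coupling $\alpha$ of $B=A/\iota C$ with $L$.

An element $(v,c)$ is central exactly when $\iota c=0$ and $\iota(C)\cdot v=0$. The elements $(x_2,-x_1,0)$ and $(0,x_3,-x_2)$ of $\iota(C)$ force $v=0$. So the centre is $\ker(\iota|_C)\cong\mathcal O$, with its standard action.

The Koszul sequence
$$0\to\mathcal O\to C\to A\to B\to0$$
maps to $\xi_\alpha$, with the identity at both ends. Hence the two sequences have the same Yoneda class in $\operatorname{Ext}^2_{\mathcal O}(B,\mathcal O)$. This class generates $\mathcal Ext^2_{\mathcal O}(\mathcal I,\mathcal O)\cong\mathcal O/\mathcal I$, so it is nonzero at the origin.

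A lifting $E$ of $\xi_\alpha$ would give a class in $\operatorname{Ext}^1_{\mathcal O}(B,L)$ mapping to the class of $D$ in $\operatorname{Ext}^1_{\mathcal O}(B,L/Z)$. The Yoneda class is the image of the latter under the connecting map, so it would vanish. This is a contradiction. ∎

### 6.2. Derived functors of derivations

For locally free $B$, [ABR] identifies the obstruction group with $R^2\operatorname{Der}(B,-)$ evaluated at $Z$. This functor is defined for every $B$, but it vanishes on injective modules. The next result rules out every obstruction group with that property.

**Proposition 6.2.** *Let $B$ be the skyscraper sheaf $\mathbb C$ at $0\in\mathbb C^2$, with zero bracket and anchor. There is a coupling of $B$ that has no extension and whose centre is an injective $B$-module.*

*Proof.* Let $P$ be a simplicial resolution of the $\mathcal O$-module $B$ with free stalks, and give it the zero bracket and anchor. Then $U=\operatorname{Sym}B$, and $\mathbb K\simeq K(P)$ by Lemma 2.2.

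The differential preserves the weight $i+p$ of $\operatorname{Sym}^iB\otimes\Lambda^pP$. The part of weight $2$ is the total complex of $\Lambda^2P\to B\otimes P$. The map $P\otimes P\to B\otimes P$ is a quasi-isomorphism, and
$$0\to\Lambda^2P\to P\otimes P\to\operatorname{Sym}^2P\to0$$
is exact. So the part of weight $2$ is quasi-isomorphic to $(\operatorname{Sym}^2P)[1]$.

Now $H_2(\operatorname{Sym}^2P)$ is the space of coinvariants of the swap on $\operatorname{Tor}_2^{\mathcal O_0}(\mathbb C,\mathbb C)$. Compute this Tor with two Koszul complexes, on generators $e_1,e_2$ and $e'_1,e'_2$. It is spanned by $(e_1-e'_1)(e_2-e'_2)$, which the swap fixes. Hence $H_3(\mathbb K)\ne0$.

Embed $H_3(\mathbb K)$ in an injective $B$-module $J$. Then $T^3(B,J)=\operatorname{Hom}_U(H_3\mathbb K,J)\ne0$. Apply Theorem A(3) and A(1). ∎

## 7. Extensions over different bases

Let $\varphi:(Y,\mathcal O_Y)\to(X,\mathcal O_X)$ be a morphism of ringed spaces over $k$, and let $B$ be a Lie algebroid on $X$. Assume that $\varphi$ is flat or that $B$ is flat. Put $\mathcal O'=\varphi^{-1}\mathcal O_X$ and $B'=\varphi^{-1}B$, so that $B'$ is a Lie algebroid on $(Y,\mathcal O')$. Write $\sharp$ for anchors.

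Let $L$ be a Lie algebroid on $(Y,\mathcal O_Y)$ whose anchor annihilates the image of $\mathcal O'$. Its bracket is then $\mathcal O'$-bilinear. An *extension of $B$ by $L$ along $\varphi$* is an exact sequence of $\mathcal O_Y$-modules
$$0\to L\to A\xrightarrow{\pi}\varphi^*B\to0$$
in which $A$ is a Lie algebroid, $L$ is a subalgebroid, and $\pi$ is a morphism over $\varphi$. The last condition means that, whenever $\pi s=1\otimes b$ and $\pi s'=1\otimes b'$ with $b,b'\in B'$,
$$(\sharp s)(\varphi^*f)=\varphi^*(bf)\quad(f\in\mathcal O'),\qquad\pi[s,s']=1\otimes[b,b'].\tag{7.1}$$
For smooth vector bundles over a surjective submersion, these are the extensions studied in [Br].

Let $\mathcal D$ be the sheaf of triples $(t,v,b)$, where $b\in B'$, $v\in\Theta_Y$, and $t$ is a derivation of the bracket of $L$, subject to
$$v(\varphi^*f)=\varphi^*(bf),\qquad t(ul)=u\,t(l)+v(u)l,\qquad\sharp(tl)=[v,\sharp l]$$
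for $f\in\mathcal O'$, $u\in\mathcal O_Y$ and $l\in L$. With the componentwise bracket, $\mathcal D$ is a Lie algebroid on $(Y,\mathcal O')$.

The map $\partial l=(\operatorname{ad}l,\sharp l,0)$ is $\mathcal O'$-linear and satisfies $[(t,v,b),\partial l]=\partial(tl)$. Put $Z=\ker\partial$. A *coupling along $\varphi$* is a morphism $\alpha:B'\to\mathcal D/\partial L$ that splits the projection to $B'$. An extension induces one by
$$b\mapsto(\operatorname{ad}s|_L,\ \sharp s,\ b),\qquad\text{where }\pi s=1\otimes b .$$

**Theorem D.** *A coupling along $\varphi$ has a class in $T^3(B',Z)$, computed on $(Y,\mathcal O')$, which vanishes if and only if the coupling is induced by an extension. In that case the equivalence classes of such extensions form a torsor under $T^2(B',Z)$. If $B$ is locally free of finite rank, then $T^n(B',Z)=\mathbb H^n(Y,\Omega^{\ge1}(B',Z))$.*

*Proof.* Let $D\subset\mathcal D$ be the preimage of $\alpha(B')$. Then
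$$0\to Z\to L\to D\to B'\to0$$
is a crossed extension on $(Y,\mathcal O')$. By Theorems 3.1 and A(4), it suffices to identify its liftings with the extensions inducing $\alpha$.

An extension $A$ gives the lifting $E=A\times_{\varphi^*B}B'$, with $r(s,b)=(\operatorname{ad}s|_L,\sharp s,b)$.

Conversely, let $E$ be a lifting. It acts on $\mathcal O_Y$ through the second component of $r$. So we can form the action algebroid $\mathcal O_Y\otimes_{\mathcal O'}E$, with bracket
$$[u\otimes e,u'\otimes e']=uu'\otimes[e,e']+u\,e(u')\otimes e'-u'\,e'(u)\otimes e .$$
By the flatness hypothesis, it contains $\mathcal O_Y\otimes_{\mathcal O'}L$, with quotient $\varphi^*B$.

Let $\mathfrak n$ be the kernel of the multiplication map $\mathcal O_Y\otimes_{\mathcal O'}L\to L$. This map preserves anchors, so $\mathfrak n$ has zero anchor. It also intertwines $\operatorname{ad}(1\otimes e)$ with the action of $e$ on $L$, by the rule $t(ul)=u\,t(l)+v(u)l$. Therefore
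$$[u\otimes e,\mathfrak n]=u\,[1\otimes e,\mathfrak n]\subset\mathfrak n,$$
and $\mathfrak n$ is an ideal.

The quotient $A=(\mathcal O_Y\otimes_{\mathcal O'}E)/\mathfrak n$ is a Lie algebroid containing $L$, with $A/L=\varphi^*B$. The map $E\to A\times_{\varphi^*B}B'$ is an isomorphism by the five lemma. This gives (7.1) and shows that $A$ induces $\alpha$.

Finally, if $E$ came from an extension $A_0$, the natural map $A\to A_0$ is an isomorphism, again by the five lemma. So the two constructions are inverse equivalences. ∎
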